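\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\ag}{AG}
\DeclareMathOperator{\pg}{PG}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Exponentially Larger Caps over\\ All Odd Fields of Order at Least Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_q$ be the exponential growth rate of the largest caps in $\ag(n,q)$. For general $q$, the best known lower bound is Edel's $c_q\ge q^{2/3}(1+\Theta(q^{-2}))$ from 2004. Elsholtz and Lipnik improved it for the five primes $11$, $17$, $23$, $29$ and $41$. We improve it for every odd prime power $q\ge7$, and we raise the relative gain over $q^{2/3}$ from order $q^{-2}$ to order $q^{-6/7}$. The construction combines products of elliptic paraboloids with parity checks and a quadratic character obstruction. We also improve all five bounds of Elsholtz and Lipnik. For example, the lower bound for $c_{11}$ rises from $5$ to $1+\sqrt{20}=5.472\ldots$
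\end{abstract}

\section{Introduction and Overview}

A \emph{cap} in an affine or projective space over $\F_q$ is a set which meets every line in at most two points. Determining the largest caps is an old problem of finite geometry and coding theory; see the survey~\cite{BE}. We write $C_{n,q}$ for the largest size of a cap in $\ag(n,q)=\F_q^n$. Products of affine caps are caps, so the limits
\[
  c_q=\lim_{n\to\infty}(C_{n,q})^{1/n}\qquad\text{and}\qquad\mu(q)=\log_qc_q
\]
exist. This paper is about lower bounds for $c_q$. Each increase of such a bound enlarges the known caps by a factor that is exponential in $n$.

\paragraph{Related Work.}
The elliptic paraboloid is a cap of $q^2$ points in $\ag(3,q)$, and hence $c_q\ge q^{2/3}$. This goes back to Bose~\cite{Bose}. Building on work with Bierbrauer~\cite{EB}, Edel~\cite{Edel} obtained
\begin{equation}\label{eq:edel}
  c_q\ge(q^4+q^2-1)^{1/6}.
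\end{equation}
The right-hand side is smaller than $q^{2/3}(1+1/(6q^2))$. In the other direction, Ellenberg and Gijswijt~\cite{EG} proved $c_p<p$ for odd primes $p$.

Much more is known for $q=3$ and $q=5$, where caps are the same as sets without three-term progressions. Recent bounds are $c_3>2.2292$, due to Lu~\cite{Lu}, and $c_5\ge3.3074$, reported in~\cite{ER}. The recent constructions of progression-free sets in~\cite{EPS,EHPS,ER} do not give caps for larger primes, because a cap has to avoid $p-2$ equations at once.

Elsholtz and Lipnik~\cite{EL} handled all these equations by the digit method of Salem and Spencer~\cite{SS} and of Elsholtz and Pach~\cite{EP}. Their main theorem gives
\begin{equation}\label{eq:EL}
  c_{11}\ge5,\quad c_{17}\ge7,\quad c_{23}\ge9,\quad c_{29}\ge10\quad\text{and}\quad c_{41}\ge12,
\end{equation}
and they asked for improved constructions for many primes. Hametner and Tyrrell~\cite{HT} showed, for a single equation, that the powers of a fixed solution-free set are never optimal, with a gain that they describe as extremely small. To our knowledge, \eqref{eq:edel} and~\eqref{eq:EL} are the best explicit bounds in the literature for $q\ge7$.

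\paragraph{Overview of our Work.}
We improve~\eqref{eq:edel} for every odd $q\ge7$. The starting point is that one does not need to construct a cap: it suffices to find a set with fewer collinear triples than a certain threshold. A product of paraboloids lies exactly on this threshold. We cross it by moving one of the paraboloids, with a free choice of which one, and by controlling the new collinear triples with a few linear equations.

For the five primes in~\eqref{eq:EL} this general bound is weaker than the digit method. There we show how to use one more digit. Table~\ref{tab:comparison} compares the results. Our bounds do not keep $\mu(q)$ away from $2/3$ as $q\to\infty$; see Section~\ref{sec:exponent}.

\begin{table}[htbp]
\centering
\begin{tabular}{r|r|r|r|r|r}
$p$ & $p^{2/3}$ & Edel~\cite{Edel} & Elsholtz--Lipnik~\cite{EL} & new & exponent $\mu(p)$\\\hline
$7$  & $3.659$  & $3.671$  & $3$  & $\mathbf{3.701}$  & $0.6725$\\
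$11$ & $4.946$  & $4.952$  & $5$  & $\mathbf{5.472}$  & $0.7088$\\
$13$ & $5.528$  & $5.534$  & $4$  & $\mathbf{5.566}$  & $0.6693$\\
$17$ & $6.611$  & $6.615$  & $7$  & $\mathbf{7.090}$  & $0.6913$\\
$19$ & $7.120$  & $7.123$  & $6$  & $\mathbf{7.154}$  & $0.6682$\\
$23$ & $8.087$  & $8.090$  & $9$  & $\mathbf{9.005}$  & $0.7009$\\
$29$ & $9.439$  & $9.440$  & $10$ & $\mathbf{10.067}$ & $0.6858$\\
$31$ & $9.868$  & $9.869$  & $8$  & $\mathbf{9.897}$  & $0.6675$\\
$37$ & $11.103$ & $11.105$ & $10$ & $\mathbf{11.131}$ & $0.6673$\\
$41$ & $11.890$ & $11.891$ & $12$ & $\mathbf{12.058}$ & $0.6704$
\end{tabular}
\caption{Lower bounds for $c_p$, and the new lower bounds for $\mu(p)$, rounded down. The new values for $p\in\{7,13,19,31,37\}$ come from~\eqref{eq:explicit}.}
\label{tab:comparison}
\end{table}

\section{Results and Construction}\label{sec:results}

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
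\item For every odd prime power $q\ge7$ we have
\[
  c_q\ge q^{2/3}\left(1+\max\left\{\frac1{13\,q},\ \frac1{100\,q^{6/7}}\right\}\right).
\]
\item We have
\[
  c_{11}\ge1+\sqrt{20},\quad c_{17}>7.09,\quad c_{23}>9.005,\quad c_{29}>10.06\quad\text{and}\quad c_{41}>12.05.
\]
\end{enumerate}
\end{theorem}

The bound in~(a) exceeds~\eqref{eq:edel} for each of these $q$. An affine cap remains a cap in the projective closure, which gives the following.

\begin{corollary}
If $c>0$ is smaller than one of the lower bounds for $c_q$ in Theorem~\ref{thm:main}, then $\ag(n,q)$ and $\pg(n,q)$ contain caps with at least $c^n$ points for all large $n$.
\end{corollary}

We now describe the construction behind~(a). Let $\Lambda$ be the set of all $\lambda=(u,v,w)\in(\F_q^*)^3$ with $u+v+w=0$. Three distinct points $x,y,z$ are collinear if and only if
\begin{equation}\label{eq:line}
  ux+vy+wz=0
\end{equation}
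for some $\lambda\in\Lambda$. A solution of~\eqref{eq:line} is \emph{trivial} if $x=y=z$. In any other solution the three points are distinct. For a non-empty set $X\subseteq\F_q^m$, let $T_\lambda(X)$ be the number of solutions in $X^3$, including the trivial ones, and put
\[
  R_\lambda(X)=\frac{|X|^4}{q^{2m}\,T_\lambda(X)}.
\]
Note that $R_\lambda(X\times Y)=R_\lambda(X)R_\lambda(Y)$. Both the full space and the paraboloid have $R_\lambda=1$. Lemma~\ref{lem:transfer} shows that any set with $R_\lambda(X)>1$ for all $\lambda$ improves on $q^{2/3}$.

Write $\bar t=t^q$ and $N(t)=t\bar t$ for conjugation and norm on $\F_{q^2}$, and apply $N$ to vectors coordinatewise. Let $\ee_1,\dots,\ee_r$ be the unit vectors of $\F_q^r$. For an $\F_q$-subspace $V\subseteq\F_{q^2}^r$ of codimension~$s$ and a non-empty set $A\subseteq\F_q^*$, we define
\begin{equation}\label{eq:X}
  X(V,A)=\bigl\{(x,\,N(x)+a\ee_i)\ \big|\ x\in V,\ a\in A,\ 1\le i\le r\bigr\}\subseteq V\times\F_q^r\cong\F_q^{3r-s}.
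\end{equation}
The free choice of $i$ gains a factor $r$ in size. The subspace $V$ has to exclude collinear triples with different values of $i$, and its codimension is the price we pay. Since the gain is spread over about $3r$ dimensions, we want $R_\lambda>1$ with $r$ as small as possible.

\begin{remark}
\begin{enumerate}[(a)]
\item Unions of products in which one factor is special occur in Edel's extended product construction~\cite{Edel} and in~\cite{HT}. There each collinear triple is excluded inside a single factor. In~\eqref{eq:X} the obstruction involves several factors, which are linked by $V$.
\item The proof of Lemma~\ref{lem:transfer} is a deletion argument with random affine maps. Related random constructions are used by Green and Wolf~\cite{GW}, by Fox and Lov\'asz~\cite{FL} and in~\cite{EHPS}.
\item Part~(b) uses digit sets of dimension greater than one, as in~\cite{EPS,ER}. Scaling a second factor by the first coordinate, as in Lemma~\ref{lem:digit}, is modelled on the product construction for projective caps~\cite{EB,Muk}.
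\item From~\cite{EL} we use only the admissibility of the four digit sets in~\eqref{eq:digits}. All other finite checks are written out below.
\end{enumerate}
\end{remark}

\section{Approaches for Finding Large Caps}\label{sec:tools}

\subsection{Few Collinear Triples as a Sufficient Condition}

\begin{lemma}\label{lem:transfer}
Let $X\subseteq\F_q^m$ be non-empty, and suppose that $R_\lambda(X)\ge R>1$ for all $\lambda\in\Lambda$. Then $c_q\ge q^{2/3}R^{1/(3m)}$.
\end{lemma}

\begin{proof}
Put $\delta=|X|/q^m$ and $\eta=\delta^3/R<1$. The hypothesis says that $T_\lambda(X)\le\delta\eta q^{2m}$. Since $T_\lambda(X)\ge|X|$, we have $\eta\ge q^{-m}$. Let $J$ be large, and let $n$ be the largest integer with $q^{n+1}\eta^J\le1/2$. Then $n\to\infty$ as $J\to\infty$, and
\[
  J\ge n/m\qquad\text{and}\qquad\eta^J>q^{-n-2}/2.
\]

Choose affine maps $\pi_1,\dots,\pi_J\colon\F_q^n\to\F_q^m$ independently and uniformly at random, and let $S=\bigcap_j\pi_j^{-1}(X)$. The expected size of $S$ is $q^n\delta^J$. Consider a non-trivial solution $(x,y,z)$ of~\eqref{eq:line} in $\F_q^n$. The pair $(\pi_j(x),\pi_j(y))$ is uniformly distributed, and it determines $\pi_j(z)$ by the same equation. So all three points lie in $S$ with probability
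\[
  \bigl(T_\lambda(X)/q^{2m}\bigr)^J\le\delta^J\eta^J.
\]
There are at most $q^{2n+1}$ ordered triples of distinct collinear points. The expected number of them in $S$ is therefore at most $q^n\delta^J/2$. Deleting one point from each, we obtain
\[
  C_{n,q}\ge\frac12q^n\delta^J=\frac12q^n(\eta R)^{J/3}\ge\frac1{4q}\,q^{2n/3}R^{n/(3m)}.
\]
Now take $n$-th roots and let $J\to\infty$.
\end{proof}

\subsection{Modelling the Collinear Triples}

Let $\tau_\lambda$ be the number of tuples $(t,i,j,k,a,b,c)\in V\times\{1,\dots,r\}^3\times A^3$ with
\begin{equation}\label{eq:model}
  uvw\,N(t)=ua\,\ee_i+vb\,\ee_j+wc\,\ee_k.
\end{equation}

\begin{lemma}\label{lem:model}
We have $R_\lambda(X(V,A))=(r|A|)^4/(q^s\tau_\lambda)$.
\end{lemma}

\begin{proof}
The solutions of~\eqref{eq:line} in $V$ are the triples $(x,y,z)=(z-vt,\,z+ut,\,z)$ with $z,t\in V$. On expanding the quadratic form $N$, the mixed terms cancel, and
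\[
  uN(x)+vN(y)+wN(z)=(uv^2+u^2v)N(t)=-uvw\,N(t).
\]
Hence $T_\lambda(X(V,A))=q^{2r-s}\tau_\lambda$. The set has $r|A|q^{2r-s}$ points in dimension $3r-s$, and the formula follows.
\end{proof}

We will use two features of~\eqref{eq:model}. First, the norm vanishes only at zero, so $t$ is supported on $\{i,j,k\}$. Second, call one of the indices $i,j,k$ \emph{isolated} if it differs from the other two. There is an isolated index unless $i=j=k$. According as $i$, $j$ or $k$ is isolated, we have
\begin{equation}\label{eq:isolated}
  N(t_i)=\frac a{vw},\qquad N(t_j)=\frac b{uw}\qquad\text{or}\qquad N(t_k)=\frac c{uv}.
\end{equation}
In particular, $t$ is non-zero at every isolated index.

Now let $q$ be odd, let $\chi$ be the quadratic character of $\F_q$, and let $A$ be the set of non-zero squares or the set of non-squares. Then
\begin{equation}\label{eq:diagonal}
  \text{\eqref{eq:model} has at most } r(q^2-1)/8 \text{ solutions with } t=0.
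\end{equation}
Indeed, $t=0$ forces $i=j=k$ and $ua+vb+wc=0$. There are $(q-1)/2$ choices of $c$. Writing $a=c\xi^2$ and $b=c\zeta^2$, each pair $(a,b)$ gives four points of the conic $u\xi^2+v\zeta^2+w=0$, which has at most $q+1$ points.

\subsection{Admissible Sets}

Let $p$ be an odd prime and $B\subseteq\F_p^k$. A finite list of solutions $(x,y,z)\in B^3$ of one equation~\eqref{eq:line} is \emph{balanced} if each element of $B$ occurs equally often in the three positions. We call $B$ \emph{admissible} if, for every $\lambda$, all balanced lists consist of trivial solutions. The digit method gives
\begin{equation}\label{eq:SS}
  c_p\ge|B|^{1/k}\qquad\text{for every admissible }B\subseteq\F_p^k.
\end{equation}
To see this, take the words of length $L=\ell|B|$ over $B$ in which each element occurs $\ell$ times. The letters of three collinear words form a balanced list, so these words form a cap. It has at least $|B|^L/(L+1)^{|B|}$ points, and we let $\ell\to\infty$.

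Conversely, if these sets of words are caps for all $\ell$, then $B$ is admissible, because a balanced list can be padded with trivial solutions until all frequencies agree. So for $k=1$ this is the notion of admissibility in~\cite{EL}. It is shown in~\cite[Section~4]{EL} that the following sets are admissible:
\begin{equation}\label{eq:digits}
\begin{aligned}
 p=17&\colon& D&=\{0,1,2,4,8,9,13\},\\
 p=23&\colon& D&=\{0,1,3,4,8,9,10,12,17\},\\
 p=29&\colon& D&=\{0,1,2,3,4,6,14,16,22,26\},\\
 p=41&\colon& D&=\{1,2,4,5,6,9,15,16,27,32,33,35\}.
\end{aligned}
\end{equation}

Subsets and invertible affine images of admissible sets are admissible. If $D$ and all the sets $B_d$ with $d\in D$ are admissible, then so is $\bigcup_{d\in D}\{d\}\times B_d$. Indeed, in a balanced list the $D$-components of all solutions are trivial, and the list then splits into balanced lists in the sets $B_d$. In particular, products of admissible sets are admissible.

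Equation~\eqref{eq:line} can be written as
\begin{equation}\label{eq:rho}
  x-z=\rho(y-z)\qquad\text{with }\rho=-v/u\notin\{0,1\}.
\end{equation}
Permuting $x,y,z$ moves $\rho$ through its \emph{class}
\[
  \Bigl\{\rho,\ \frac1\rho,\ 1-\rho,\ \frac1{1-\rho},\ \frac{\rho-1}\rho,\ \frac\rho{\rho-1}\Bigr\},
\]
and it preserves balance. As in~\cite{EL}, it therefore suffices to test one $\rho$ from each class.

\subsection{Adding a Digit}

The next lemma adds a digit $f$ to an admissible set $D$, even if $D\cup\{f\}$ is not admissible. The new solutions are destroyed in further coordinates.

\begin{lemma}\label{lem:digit}
Let $D\subseteq\F_p$ be admissible with $|D|=m$, and suppose the following.
\begin{enumerate}[(i)]
\item There are disjoint admissible sets $B_0,B_1\subseteq\F_p^k$ of size $m^k$.
\item There are $f\in\F_p\setminus D$ and a partition $D-f=P_0\cup P_1$ such that every class contains an element $\rho$ with $\rho P_0\cap P_0=\rho P_1\cap P_1=\emptyset$.
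\end{enumerate}
Then for every $K\ge1$ we have
\[
  c_p\ge\bigl((m+1)m^{kK}-(m^k-1)^K\bigr)^{1/(kK+1)}.
\]
\end{lemma}

\begin{proof}
After a translation we may assume that $f=0$. Let $B'$ be a translate of $B_0$ containing the zero vector, and let $E$ consist of those $(b_1,\dots,b_K)\in(B')^K$ with $b_\ell=0$ for some $\ell$. The set
\[
  B=\bigl(\{0\}\times E\bigr)\ \cup\bigcup_{d\in P_0}\{d\}\times(dB_0)^K\ \cup\bigcup_{d\in P_1}\{d\}\times(dB_1)^K\ \subseteq\F_p^{kK+1}
\]
has $(m+1)m^{kK}-(m^k-1)^K$ elements. By~\eqref{eq:SS} it suffices to show that $B$ is admissible.

Take $\rho$ as in~(ii), and consider a solution of~\eqref{eq:rho} in $B$ with $z=(0,b_1,\dots,b_K)$. The first coordinates $d$ and $d'$ of $x$ and $y$ satisfy $d=\rho d'$. Suppose that they are non-zero. By~(ii) they lie in different parts. Choose $\ell$ with $b_\ell=0$. The $\ell$-th blocks of $x$ and $y$ are $d\beta$ and $d'\beta'$, where one of $\beta,\beta'$ lies in $B_0$ and the other in $B_1$. Now $d\beta=\rho d'\beta'$ gives $\beta=\beta'$, contrary to~(i). Hence $d=d'=0$.

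So whenever $z$ has first coordinate $0$, the same holds for $x$ and $y$. In a balanced list these solutions account for all occurrences of the first coordinate $0$, and they form a balanced list in $\{0\}\times E$. The other solutions form a balanced list in the rest of $B$. Both sets are admissible, so all solutions are trivial.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The first two cases prove part~(a), and the remaining ones prove part~(b).

\begin{proof}[\normalfont\textbf{Case $q\ge7$ odd, first bound}]
Let $r=3q$. As $r\le q(q-1)/2$, we can choose $\alpha_1,\dots,\alpha_r\in\F_{q^2}\setminus\F_q$ such that the $2r$ elements $\alpha_\ell,\bar\alpha_\ell$ are distinct. We use five parity checks of BCH type, and put
\[
  V_1=\Bigl\{t\in\F_{q^2}^r\ \Big|\ \sum_{\ell=1}^r\bigl(t_\ell\alpha_\ell^g+\bar t_\ell\bar\alpha_\ell^g\bigr)=0\text{ for }0\le g\le4\Bigr\},
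  \qquad A=\{a\mid\chi(a)=\chi(-1)\}.
\]

Let $i,j,k$ be distinct, and let $t\in V_1$ be supported on $\{i,j,k\}$. Let $F\in\F_q[Y]$ be the monic polynomial whose roots $\beta_1,\dots,\beta_6$ are $\alpha_i,\alpha_j,\alpha_k$ and their conjugates. The $5\times6$ Vandermonde matrix of these roots has a one-dimensional kernel, spanned by the vector with entries $1/F'(\beta_\ell)$. Thus there is $\kappa\in\F_{q^2}$ with
\[
  t_\ell=\frac\kappa{F'(\alpha_\ell)}\quad\text{and}\quad\bar t_\ell=\frac\kappa{F'(\bar\alpha_\ell)}\qquad\text{for }\ell\in\{i,j,k\}.
\]
Conjugating the first equation shows that $\kappa\in\F_q$. It follows that the five checks are independent, so $s=5$, and that no non-zero vector of $V_1$ is supported on two positions.

Put $\Delta=\prod_{\ell<\ell'}(\beta_\ell-\beta_{\ell'})$. Then $\prod_\ell F'(\beta_\ell)=(-1)^{15}\Delta^2$, and so
\[
  N(t_i)N(t_j)N(t_k)=-\kappa^6/\Delta^2.
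\]
Conjugation acts on the roots as a product of three transpositions. Hence $\bar\Delta=-\Delta$, and $\Delta^2$ is a non-square in $\F_q$. For $t\ne0$ we conclude that
\begin{equation}\label{eq:character}
  \chi\bigl(N(t_i)N(t_j)N(t_k)\bigr)=-\chi(-1).
\end{equation}

Now consider a solution of~\eqref{eq:model} with $t\ne0$. Its indices $i,j,k$ must be distinct, so~\eqref{eq:isolated} gives
\[
  N(t_i)N(t_j)N(t_k)=abc/(uvw)^2.
\]
The right-hand side has character $\chi(-1)$, whatever $\lambda$ is. This contradicts~\eqref{eq:character}. Hence all solutions have $t=0$, and~\eqref{eq:diagonal} and Lemma~\ref{lem:model} yield
\[
  R_\lambda(X(V_1,A))\ge\frac{r^4(q-1)^4/16}{q^5\,r(q^2-1)/8}=\frac{27(q-1)^3}{2q^2(q+1)}=:R.
\]
The number $R$ increases with $q$. It is $729/98>\exp(2)$ for $q=7$, and at least $128/15>\exp(2.1)$ for $q\ge9$. The dimension is $9q-5$, so Lemma~\ref{lem:transfer} gives
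\begin{equation}\label{eq:explicit}
  c_q\ge q^{2/3}\left(\frac{27(q-1)^3}{2q^2(q+1)}\right)^{1/(27q-15)}.
\end{equation}
Since $2/174>1/91$ and $2.1/27>1/13$, this implies $c_q\ge q^{2/3}(1+1/(13q))$.
\end{proof}

\begin{proof}[\normalfont\textbf{Case $q\ge7$ odd, second bound}]
For $q<7^7$ we have $13q<91q^{6/7}$, and the second bound follows from the first. So assume that $q\ge7^7$, and put $r=\lceil7q^{6/7}\rceil\le q$. Fix distinct $\theta_1,\dots,\theta_r\in\F_q$. Let $A$ be the set of non-squares and $h=|A|=(q-1)/2$.

Call $\lambda$ \emph{pure} if $\chi(u)=\chi(v)=\chi(w)$, and \emph{mixed} otherwise. We use two subspaces with fewer checks than $V_1$. Each works well for one of the two types, and a suitable product works for both.

\begin{enumerate}
\item Let $V_2$ be defined by $\sum_\ell t_\ell=\sum_\ell\theta_\ell t_\ell=0$. These are two equations over $\F_{q^2}$, so $s=4$. Put $X_2=X(V_2,A)$. In a solution of~\eqref{eq:model} with $t\ne0$, the indices $i,j,k$ are distinct and
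\[
  (t_i,t_j,t_k)=\kappa\,(\theta_j-\theta_k,\ \theta_k-\theta_i,\ \theta_i-\theta_j)\qquad\text{with }\kappa\in\F_{q^2}^*.
\]
Then $N(t_i)$, $N(t_j)$ and $N(t_k)$ have the same character. By~\eqref{eq:isolated}, so do $vw$, $uw$ and $uv$, which means that $\lambda$ is pure. Moreover, the solution is determined by $i,j,k$ and $\kappa$. Together with~\eqref{eq:diagonal}, this gives
\[
  \tau_\lambda\le rq^2/8\quad\text{for mixed }\lambda,\qquad
  \tau_\lambda\le rq^2/8+r(r-1)(r-2)q^2\le r^3q^2\quad\text{for pure }\lambda.
\]

\item Fix $\omega\in\F_{q^2}\setminus\F_q$, and write $t_\ell=t_\ell'+\omega t_\ell''$ with $t_\ell',t_\ell''\in\F_q$. Let $V_3$ be defined by
\[
  \sum_\ell t_\ell''=\sum_\ell\theta_\ell t_\ell''=\sum_\ell\theta_\ell^2t_\ell''=0,
\]
so that $s=3$. Put $X_3=X(V_3,A)$. A vector $t\in V_3$ supported on at most three positions has all entries in $\F_q$, and so $N(t_\ell)=t_\ell^2$. By~\eqref{eq:isolated}, the index $i$, $j$ or $k$ can be isolated only if $vw$, $uw$ or $uv$, respectively, is a non-square. The product of these three elements is a square, so at most two of them are non-squares. For pure $\lambda$ none of them is.

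Hence $i,j,k$ are never distinct, and for pure $\lambda$ they are equal. For mixed $\lambda$ there are at most $2r(r-1)$ possible index triples with exactly two equal entries. Given the indices and $a,b,c$, each entry of $t$ is determined up to sign. Therefore
\[
  \tau_\lambda\le2rh^3\quad\text{for pure }\lambda,\qquad
  \tau_\lambda\le2rh^3+8r(r-1)h^3\le8r^2h^3\quad\text{for mixed }\lambda.
\]
\end{enumerate}

Lemma~\ref{lem:model} turns these counts into the following lower bounds for $R_\lambda$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
 & X_2 & X_3 & X_2\times X_3\times X_3\\\hline
\lambda\text{ mixed} & 8r^3h^4/q^6 & r^2h/(8q^3) & r^7h^6/(8q^{12})\\
\lambda\text{ pure} & rh^4/q^6 & r^3h/(2q^3) & r^7h^6/(4q^{12})
\end{array}
\]
Thus $X=X_2\times X_3\times X_3$ satisfies
\[
  R_\lambda(X)\ge\frac{7^7}{512}\Bigl(1-\frac1q\Bigr)^6>\exp(7)\qquad\text{for all }\lambda\in\Lambda.
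\]
Its ambient dimension is at most $9r\le72q^{6/7}$. By Lemma~\ref{lem:transfer},
\[
  c_q\ge q^{2/3}\exp\Bigl(\frac7{216\,q^{6/7}}\Bigr)>q^{2/3}\Bigl(1+\frac1{100\,q^{6/7}}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[\normalfont\textbf{Case $p=11$}]
We use the six digits $D=\{0,1,2,3,4,6\}$. The two classes are represented by $x+z=2y$ and $x+2z=3y$. Discarding the trivial solutions from a balanced list leaves a balanced list. In it, an element which is missing from one position is missing from all three.

\begin{enumerate}
\item Equation $x+z=2y$. Remove the digits $0,1,2,3$ from $D$ in this order. At its turn, none of them is the midpoint of two distinct remaining digits. Only two digits are then left, so every balanced list in $D$ is trivial.

\item Equation $x+2z=3y$. Writing $xyz$ for $(x,y,z)$, the non-trivial solutions in $D$ are
\[
  023,\ 046,\ 134,\ 140,\ 163,\ 216,\ 304,\ 310,\ 362,\ 421,\ 614,\ 620,\ 643.
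\]
Let $n_{xyz}$ be their multiplicities in a balanced list. Counting the digits $1$, $2$, $3$ and $0$ gives
\begin{align*}
  n_{421}&=n_{216}+n_{310}+n_{614}=n_{134}+n_{140}+n_{163},\\
  n_{216}&=n_{421}+n_{023}+n_{620}=n_{362},\\
  n_{134}&=n_{362}+n_{304}+n_{310},\\
  n_{304}&=n_{023}+n_{046}.
\end{align*}
The first three lines force $n_{421}=n_{216}=n_{362}=n_{134}$, and all other terms in them vanish. The last line then gives $n_{046}=0$. So only
\begin{equation}\label{eq:five}
  216,\quad421,\quad643,\quad362,\quad134
\end{equation}
can occur. They occur equally often, since the digit $4$ now gives $n_{643}=n_{421}$. In particular, a balanced list in which one of the digits of $Z=\{1,2,3,4,6\}$ does not appear is trivial.
\end{enumerate}

Write $ab$ for the pair $(a,b)$, and let
\[
  W=Z^2\setminus\{11,24,36,43,62\}.
\]
We claim that this set of $20$ points is admissible. Only the second equation needs attention. Consider a balanced list of non-trivial solutions in $W$. In each of the two coordinates, a solution is trivial or one of~\eqref{eq:five}. So for a given point in a given position there are only three candidates: the solution is non-trivial in the first coordinate, in the second, or in both. The following table lists the other two points of each candidate. An underlined point lies outside $W$ or has been excluded in an earlier row.
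\[
\begin{array}{c|c|c|c|c}
\text{point}&\text{position}&\text{first}&\text{second}&\text{both}\\\hline
12&y&22,\ \underline{62}&14,\ \underline{11}&\underline{24},\ 61\\
13&x&33,\ \underline{43}&16,\ \underline{12}&\underline{36},\ 42\\
16&x&\underline{36},\ 46&14,\ \underline{13}&34,\ \underline{43}\\
22&y&42,\ \underline{12}&\underline{24},\ 21&44,\ \underline{11}\\
23&x&\underline{13},\ 63&26,\ \underline{22}&\underline{16},\ 62\\
14&z&44,\ \underline{24}&\underline{11},\ 13&41,\ \underline{23}
\end{array}
\]
Each row excludes its point from the list. Hence no point with first coordinate $1$ occurs, and all solutions are trivial in the first coordinate. For each fixed first coordinate, the second coordinates form a balanced list which misses a digit of $Z$, so they are trivial too. This proves the claim.

Finally, let $B\subseteq D^k$ consist of the words with an even number of non-zero entries such that these entries, read from left to right and grouped into consecutive pairs, give elements of $W$. For the first equation, all balanced lists in $D^k$ are trivial. For the second, the digit $0$ does not appear in~\eqref{eq:five}, so the three words of each solution in a balanced list have the same set of zero positions. The list splits according to this set into balanced lists in copies of powers of $W$, and these are trivial. Thus $B$ is admissible. Since
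\[
  |B|=\sum_{\ell\ge0}\binom k{2\ell}20^\ell=\frac{(1+\sqrt{20})^k+(1-\sqrt{20})^k}2,
\]
letting $k\to\infty$ in~\eqref{eq:SS} gives $c_{11}\ge1+\sqrt{20}$.
\end{proof}

\begin{proof}[\normalfont\textbf{Case $p\in\{17,29,41\}$}]
We apply Lemma~\ref{lem:digit} with $D$ from~\eqref{eq:digits}, $k=1$ and $B_0=D$. For $B_1$ we take the following affine images of $D$, each of which is disjoint from $D$:
\begin{align*}
 p=17&\colon& 7-D&=\{3,5,6,7,11,15,16\},\\
 p=29&\colon& 21-D&=\{5,7,15,17,18,19,20,21,24,28\},\\
 p=41&\colon& 9D+13&=\{0,8,10,12,14,17,22,23,25,26,31,34\}.
\end{align*}
Table~\ref{tab:certificate} verifies condition~(ii). With $K=3$ for $p=17$ and $K=4$ otherwise, we obtain
\[
  c_{17}\ge2528^{1/4}>7.09,\qquad c_{29}\ge103439^{1/5}>10.06,\qquad c_{41}\ge254927^{1/5}>12.05.\qedhere
\]
\end{proof}

\begin{table}[htbp]
\centering\small
\begin{tabular}{l|r|l|l}
class & $\rho$ & $\rho P_0$ & $\rho P_1$\\\hline\hline
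\multicolumn{4}{l}{$p=17$,\quad $f=12$,\quad $P_0=\{5,6,13\}$,\quad $P_1=\{1,7,9,14\}$}\\\hline
2, 9, 16 & 16 & 12, 11, 4 & 16, 10, 8, 3\\
3, 6, 8, 10, 12, 15 & 10 & 16, 9, 11 & 10, 2, 5, 4\\
4, 5, 7, 11, 13, 14 & 4 & 3, 7, 1 & 4, 11, 2, 5\\\hline\hline
\multicolumn{4}{l}{$p=29$,\quad $f=25$,\quad $P_0=\{1,7,8,20,26\}$,\quad $P_1=\{4,5,6,10,18\}$}\\\hline
2, 15, 28 & 28 & 28, 22, 21, 9, 3 & 25, 24, 23, 19, 11\\
3, 10, 14, 16, 20, 27 & 14 & 14, 11, 25, 19, 16 & 27, 12, 26, 24, 20\\
4, 8, 11, 19, 22, 26 & 4 & 4, 28, 3, 22, 17 & 16, 20, 24, 11, 14\\
5, 6, 7, 23, 24, 25 & 6 & 6, 13, 19, 4, 11 & 24, 1, 7, 2, 21\\
9, 12, 13, 17, 18, 21 & 9 & 9, 5, 14, 6, 2 & 7, 16, 25, 3, 17\\\hline\hline
\multicolumn{4}{l}{$p=41$,\quad $f=7$,\quad $P_0=\{2,9,25,26,35,38\}$,\quad $P_1=\{8,20,28,36,39,40\}$}\\\hline
2, 21, 40 & 40 & 39, 32, 16, 15, 6, 3 & 33, 21, 13, 5, 2, 1\\
3, 14, 20, 22, 28, 39 & 28 & 15, 6, 3, 31, 37, 39 & 19, 27, 5, 24, 26, 13\\
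4, 11, 15, 27, 31, 38 & 11 & 22, 17, 29, 40, 16, 8 & 6, 15, 21, 27, 19, 30\\
5, 9, 10, 32, 33, 37 & 32 & 23, 1, 21, 12, 13, 27 & 10, 25, 35, 4, 18, 9\\
6, 7, 8, 34, 35, 36 & 6 & 12, 13, 27, 33, 5, 23 & 7, 38, 4, 11, 29, 35\\
12, 16, 18, 24, 26, 30 & 18 & 36, 39, 40, 17, 15, 28 & 21, 32, 12, 33, 5, 23\\
13, 17, 19, 23, 25, 29 & 29 & 17, 15, 28, 16, 31, 36 & 27, 6, 33, 19, 24, 12
\end{tabular}
\caption{Condition~(ii) of Lemma~\ref{lem:digit}. In every row, $\rho P_0$ misses $P_0$ and $\rho P_1$ misses $P_1$.}
\label{tab:certificate}
\end{table}

\begin{proof}[\normalfont\textbf{Case $p=23$}]
Again we apply Lemma~\ref{lem:digit} with $D$ from~\eqref{eq:digits}. For~(ii), take $f=2$ and split $D-f$ into squares and non-squares. Any non-square $\rho$ has the required property. Every class contains one, because
\[
  \rho\cdot\frac1{1-\rho}\cdot\frac{\rho-1}\rho=-1
\]
is a non-square modulo $23$.

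For~(i) we take $k=2$. The affine images
\[
  D'=-D=\{0,6,11,13,14,15,19,20,22\},\qquad D''=13-2D=\{2,5,7,11,12,13,16,18,20\}
\]
satisfy $D'\cap D=\{0\}$ and $D''\cap D=\{12\}$. Put
\[
  B_0=\bigl(\{0\}\times D'\bigr)\cup\bigl((D\setminus\{0\})\times D''\bigr),\qquad
  B_1=\bigl(D'\times\{12\}\bigr)\cup\bigl(D''\times(D\setminus\{12\})\bigr).
\]
Both sets have $81$ points. They are admissible, since they are fibred over $D$ with admissible fibres, by the first and the second coordinate respectively. A common point would lie in $D^2$. But
\[
  B_0\cap D^2=\{(0,0)\}\cup\{(d,12)\mid d\in D,\ d\ne0\},\quad
  B_1\cap D^2=\{(0,12)\}\cup\{(12,d)\mid d\in D,\ d\ne12\},
\]
and these sets are disjoint. With $K=8$ we obtain
\[
  c_{23}\ge(10\cdot81^8-80^8)^{1/17}>9.005.
\]
All cases of Theorem~\ref{thm:main} are now proved.
\end{proof}

\section{Even Characteristic and the Exponent \texorpdfstring{$2/3$}{2/3}}\label{sec:exponent}

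Lemmas~\ref{lem:transfer} and~\ref{lem:model} also hold for even $q$, where they give a weaker gain. Let $q\ge8$ and $r=\lceil3q^{4/3}\rceil\le q^2$. Take $A=\F_q^*$, and let $V$ be a Reed--Solomon code over $\F_{q^2}$ of length $r$ and minimum distance $4$, so that $s=6$. Every solution of~\eqref{eq:model} then has $t=0$ and $i=j=k$. Hence $\tau_\lambda\le r(q-1)^2$ and $R_\lambda\ge27(1-1/q)^2>20$. This yields $c_q\ge q^{2/3}(1+\gamma q^{-4/3})$ with an absolute constant $\gamma>0$.

The statement that one would most like to have is $\liminf_{q\to\infty}\mu(q)>2/3$. We have not proved this, nor even that $c_q/q^{2/3}$ stays bounded away from $1$. Lemma~\ref{lem:transfer} reduces both questions to counting. For $\varepsilon>0$, we have $\mu(q)>2/3+\varepsilon$ if and only if some $X\subseteq\F_q^m$ satisfies $R_\lambda(X)>q^{3\varepsilon m}$ for all $\lambda$. One direction is the lemma, and for the other one takes $X$ to be a large cap.

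A single system of quadrics cannot provide such a set. Let $X$ be the graph of a map $Q\colon\F_q^d\to\F_q^r$ whose components are quadratic forms. The computation in Lemma~\ref{lem:model} gives $R_\lambda(X)=q^{d-2r}/|Q^{-1}(0)|$. By Warning's second theorem~\cite[Theorem~6.11]{LN}, a system of total degree $2r<d$ in $d$ variables which has a zero has at least $q^{d-2r}$ zeros. For $2r\ge d$ the bound $|Q^{-1}(0)|\ge q^{d-2r}$ is trivial. Hence $R_\lambda(X)\le1$. The sets~\eqref{eq:X} escape this obstruction as unions of many pieces, but the number of pieces grows only linearly with the dimension. This is what limits our gain to a negative power of $q$.

\end{document}
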